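# Coupled Dispersionless and Generalized Heisenberg Ferromagnet Equations with Many Self-Consistent Sources: Equivalence and Universality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the coupled dispersionless equation with self-consistent sources (CDESCS), the equivalent generalized Heisenberg ferromagnet equation (GHFE) and the associated motion of space curves to any number of sources. We then determine how large this integrable class is. Multisoliton motions with source frequencies in any prescribed infinite set are $C^\infty$-dense among all arclength-preserving motions. With countably many sources, every motion of a finite curve is obtained exactly. For a fixed finite set of frequencies, solutions are dense in the Hölder topology $C^\theta$ in time if and only if $\theta\le1/2$. For $1/2<\theta<1$ we find the closure of the solutions with prescribed source lengths.

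## 1. Introduction

Many soliton equations describe moving curves. The classical example is the vortex filament, whose tangent obeys the Heisenberg ferromagnet equation and whose complex curvature obeys the nonlinear Schrödinger equation [1–3]. Another is the complex form of the coupled dispersionless equation of Konno and Oono [4],
$$q_{xt}=\rho q,\qquad \rho_x+\tfrac12(|q|^2)_t=0 .$$
It is equivalent to the Lund–Regge motion $r_{xt}=k\,r_x\wedge r_t$ [5,6], whose curves and multisoliton surfaces were recently studied in [7].

Soliton equations can remain integrable when squared eigenfunctions are added as sources [8]. Bekova, Nugmanova, Shaikhova, Yesmakhanova and Myrzakulov [9] added one such source to the equation above. They obtained a CDESCS (the M-XXXII equation), an equivalent GHFE (the M-XIV equation), and the curve motion
$$r_t=fr_x+\frac1{2\alpha}r_x\wedge r_{xt}+\frac{W}{\alpha(\omega-\alpha)},\qquad W_x=2(\omega-\alpha)r_x\wedge W,\qquad |r_x|=|W|=1, \tag{1}$$
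called the M-XXXI equation. They thus showed that one particular family of motions and surfaces is integrable.

We show that this construction reaches all motions, and we find the sharp conditions under which it does. The main results are Theorems 3 and 4. They imply that, for a nonempty set $\Lambda\subset\mathbb R\setminus\{0\}$, the solutions with finitely many sources of frequencies in $\Lambda$ are

- $C^\infty$-dense among all motions **if and only if $\Lambda$ is infinite**;
- $C^\theta$-dense, for $0<\theta<1$, **if and only if $\Lambda$ is infinite or $\theta\le1/2$**.

In particular, every motion is a $C^{1/2}$-limit of solutions of the single equation (1), with $\alpha$ and $\omega$ fixed.

Several ingredients are known. Lax pairs with many poles occur in Maxwell–Bloch theory [10] and in the dressing method [11], so Theorem 1 is a routine extension of [9]. Theorem 2 is a finite-interval relative of Kaup's completeness of squared eigenfunctions [12], which underlies the forced systems of [13,14]. Limits of multisolitons of a fixed equation were studied by Marchenko [15]. Such limits solve that equation, whereas ours are arbitrary.

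The proof of Theorem 4 uses oscillating controls [16,17]. Related controllability results in infinite dimensions are [18–20]. The role of the exponent $1/2$ is familiar from Young integration and rough paths [21,22]. To our knowledge, Theorems 3 and 4 are new, even for the Lund–Regge equation in the case of Theorem 4.

Sections 2 and 3 give the equations and their equivalence. Section 4 treats countably many sources, Section 5 multisolitons, and Section 6 a fixed equation. Surfaces are considered in Section 7, and Section 8 concludes.

## 2. The equations with many sources

In this section we give the three equations, their Lax representations, reductions and conservation laws.

### 2.1 Equations

Identify $\mathbb R^3$ with $\mathfrak g=su(2)$ by $v\mapsto-\frac i2v\cdot\sigma$, so that $[v,w]=v\wedge w$. Put $e=-\frac i2\sigma_3$ and $\mathfrak m=e^\perp$. The subscript $\perp$ denotes the off-diagonal part of a matrix. Unless stated otherwise, functions are smooth on $\mathbb R\times[0,T]$.

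Fix distinct nonzero real *frequencies* $k_0,\dots,k_N$. The curve equation, the GHFE and the CDESCS are
$$r_t=\sum_jW_j,\qquad W_{jx}=k_j[r_x,W_j],\qquad |r_x|=1, \tag{2}$$
$$A_t=\sum_jk_j[A,W_j],\qquad W_{jx}=k_j[A,W_j],\qquad |A|=1, \tag{3}$$
$$Q_t=\sum_j[e,G_j],\qquad G_{jx}=[k_je+Q,G_j],\qquad Q=\begin{pmatrix}0&q\\-\bar q&0\end{pmatrix}. \tag{4}$$
The *sources* $W_j,G_j$ take values in $\mathfrak g$. Their lengths do not depend on $x$.

### 2.2 Lax representation

Equations (3) and (4) are the compatibility conditions of, respectively,
$$\Phi_x=\lambda A\Phi,\qquad \Phi_t=\sum_j\frac{\lambda k_j}{k_j-\lambda}W_j\Phi, \tag{5}$$
$$\Psi_x=(\lambda e+Q)\Psi,\qquad \Psi_t=\sum_j\frac{G_j}{k_j-\lambda}\Psi . \tag{6}$$
The residues at $k_j$ give the source equations, and the remaining terms give the evolution equations.

### 2.3 Reductions

For $N=0$, equation (2) is the Lund–Regge motion. For $N=1$ and $\alpha\omega(\omega-\alpha)\neq0$, put
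$$k_0=-2\alpha,\qquad k_1=2(\omega-\alpha),\qquad W_1=\frac{W}{\omega(\omega-\alpha)},\qquad W_0=r_t-W_1 .$$
After $f$ is eliminated, the first equation in (1) reads $r_{xt}=-2\alpha[r_x,r_t]+2\omega[r_x,W_1]$. This is $W_{0x}=k_0[r_x,W_0]$. So (1) is (2) with $N=1$ and a prescribed constant $|W_1|$.

Its $x$-derivative is the M-XIV equation. The substitution $\lambda=2(\lambda'-\alpha)$, $\Psi'=e^{2\alpha xe}\Psi$ turns (6) into the Lax pair of the focusing M-XXXII equation.

### 2.4 Conservation laws

Equation (4) gives $\frac12(|Q|^2)_t+\big(\sum_je\cdot G_j\big)_x=0$. If $Q$ and all $G_j$ have period $\ell$ in $x$, then by (6) the trace of the monodromy is independent of $t$.

This trace depends continuously on $Q$, and it varies with $t$ when, for instance, $q=t$. Hence periodic solutions are never dense among periodic potentials. This is why our approximations are local in $x$.

## 3. Motion of space curves. Gauge and geometrical equivalence

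A *motion* is any smooth $r(x,t)$ with $|r_x|=1$. A *framed motion* is a motion together with a parallel frame, that is, an $SU(2)$-valued $g$ with
$$r_x=geg^{-1},\qquad Q:=-g^{-1}g_x\in\mathfrak m .$$
Every motion has such a frame. Framed motions correspond bijectively to arbitrary smooth triples
$$u(t)=\big(Q(\cdot,t),\,g_0(t),\,r_0(t)\big),\qquad g_0=g(0,t),\quad r_0=r(0,t).$$
We call a framed motion a *solution* if (2) holds and $g_t=-\big(\sum k_jW_j\big)g$.

**Theorem 1.** *Equations (2), (3) and (4) are equivalent, up to constant rigid motions and a constant phase of $q$, through*
$$A=r_x=geg^{-1},\qquad G_j=k_j^2\,g^{-1}W_jg,\qquad \Phi=g\Psi .$$
*If $\Psi$ solves (6), is holomorphic at $\lambda=0$ and lies in $SU(2)$ for real $\lambda$ near $0$, then*
$$g=\Psi^{-1}|_{\lambda=0},\qquad r=r_*+\Psi^{-1}\Psi_\lambda|_{\lambda=0} \tag{7}$$
*is a solution for every constant $r_*$.*

*Proof.* Equation (3) is the integrability condition of $r_x=A$, $r_t=\sum W_j$.

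Given (3), choose a parallel frame at $t=0$ and evolve it by $g_t=-(\sum k_jW_j)g$. Then $geg^{-1}$ and $A$ satisfy the same linear equation in $t$, so they coincide. Moreover
$$Q_t=g^{-1}\Big(\sum k_jW_j\Big)_xg=\sum[e,G_j]\in\mathfrak m .$$
Thus the frame stays parallel. Conjugating the source equations by $g$ gives the rest of (4).

Conversely, given (4), define $g$ by (7) and put $W_j=k_j^{-2}gG_jg^{-1}$. Then $g\Psi$ satisfies (5), so (3) holds. Differentiating Sym's formula [23] for $r$ in (7) gives $r_x=A$ and $r_t=\sum W_j$. ∎

It is useful to write the equations as one ordinary differential equation. For $w\in\mathfrak g$ let $S_k^w(x)$ solve
$$S_x=[ke+Q,S],\qquad S(0)=g_0^\dagger wg_0 .$$
By Theorem 1, a framed motion is a solution exactly when
$$u_t=\sum_jY_{k_j}^{w_j(t)}(u),\qquad Y_k^w(u)=\big(k^2[e,S_k^w],\,-kwg_0,\,w\big), \tag{8}$$
where $w_j(t)=W_j(0,t)$.

Let $I=[-L,L]$ and $s\ge1$, and let $\mathbb H$ be the real span of $SU(2)$. Put
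$$\mathcal X=C^s(I;\mathfrak m)\times SU(2)\times\mathfrak g\ \subset\ E=C^s(I;\mathfrak m)\times\mathbb H\times\mathfrak g .$$
The Dyson series shows that $Y_k^w$ is entire in $k$ and smooth on $E$, with all derivatives bounded on bounded sets. It is tangent to $\mathcal X$.

On $\mathcal X$ we have $|S_k^w|=|w|$, and $\|S_k^w\|_{C^s}$ is bounded in terms of $\|Q\|_{C^{s-1}}$. By induction on $s$, smooth initial data and smooth $w_j$ therefore determine a unique smooth solution on $\mathbb R\times[0,T]$.

Below, *$C^\infty$-convergence* means locally uniform convergence of all derivatives. *$C^\theta$-convergence* means convergence in $C^\theta([0,T];C^s(I))$ for all $s$ and $L$. For framed motions both notions refer to $Q$, $g$ and $r$ together. It suffices to check them for $u$.

## 4. An arbitrary motion as an equation with self-consistent sources

In this section we expand an arbitrary velocity in sources.

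### 4.1 An auxiliary linear system

On $\mathcal D=\{|x|+|y|\le L\}$ consider
$$Z_x=-i[e,Z_y]+[Q(x),Z],\qquad Z\in sl(2,\mathbb C). \tag{9}$$
It has the solutions $S_k^w(x)e^{iky}$. Call a function of $y$ *symmetric* if $h(-y)=-h(y)^\dagger$.

**Lemma 1.** *Let $Q,v\in C^s(I;\mathfrak m)$.*

*(a) Data $Z(0,\cdot)\in C^s(I)$ determine a unique solution in $C^s(\mathcal D)$, which depends continuously on them. Symmetric data give a symmetric solution.*

*(b) There is a unique solution in $C^s(\mathcal D)$ with $Z(x,0)_\perp=v(x)$ whose diagonal part vanishes at $x=0$. It is symmetric.*

*If $Q$ and the data are smooth, also in a parameter $t$, then so is $Z$.*

*Proof.* Split $Z=Z_0+Z_++Z_-$ according to the eigenvalues $0,\pm1$ of $-i\,\mathrm{ad}\,e$. Then
$$(\partial_x\mp\partial_y)Z_\pm=[Q,Z_0]_\pm,\qquad \partial_xZ_0=[Q,Z_++Z_-].$$
Part (a) is the standard Cauchy problem, solved along characteristics. Part (b) is equivalent to
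$$Z_\pm(x,y)=v_\pm(x\pm y)\mp\int_0^y[Q,Z_0]_\pm\big(x\pm(y-\eta),\eta\big)\,d\eta,\qquad Z_0(x,y)=\int_0^x[Q,Z_++Z_-](\xi,y)\,d\xi .$$
All arguments lie in $\mathcal D$. Substituting the second formula into the first gives a Volterra equation in $y$. Its $n$th iterate is $O(C^n|y|^n/n!)$ in the $C^s$ norm in $x$, and likewise after differentiation in $t$. The equations then give the $y$-derivatives.

Symmetry follows from uniqueness, because $-Z(x,-y)^\dagger$ also solves (9). ∎

For $u\in\mathcal X$ and symmetric $h\in C^{s+2}(I)$, solve (9) with $Z(0,y)=-h''(y)$ and put
$$\mathcal Y_u(h)=\big([e,Z(\cdot,0)],\ ig_0h'(0),\ g_0h(0)g_0^{-1}\big)\in T_u\mathcal X .$$
This map is real-linear and continuous, and
$$\mathcal Y_u\big(g_0^{-1}wg_0\,e^{iky}\big)=Y_k^w(u). \tag{10}$$

**Lemma 2.** *The map $\mathcal Y_u$ is onto $T_u\mathcal X$. For each real $k$, the vectors $\partial_k^nY_k^w(u)$, with $n\ge0$ and $w\in\mathfrak g$, span a dense subspace of $T_u\mathcal X$.*

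*Proof.* Given a tangent vector $(v,g_0\xi,b)$, take $Z$ from Lemma 1(b) with $Z(x,0)_\perp=-[e,v]$. Solve
$$-h''=Z(0,y),\qquad h(0)=g_0^{-1}bg_0,\qquad h'(0)=-i\xi .$$
Then $h$ is symmetric and $\mathcal Y_u(h)=(v,g_0\xi,b)$.

By the Weierstrass theorem, the functions $P(iy)e^{iky}$, with $P$ a polynomial with coefficients in $\mathfrak g$, are dense among symmetric $C^{s+2}$ functions. Differentiating (10) in $k$ gives the second claim. ∎

### 4.2 Countably many sources

**Theorem 2.** *Let $L'>L$ and $k_n=(n+\frac12)\pi/L'$, $n\in\mathbb Z$. On $I\times[0,T]$, every framed motion is a solution with sources of frequencies $k_n$, the series converging with all derivatives. This is false for $L'\le L$.*

*Proof.* Apply the construction of Lemma 2 to $u_t$ on $[-L',L']$. It gives a smooth symmetric $h(y,t)$. Multiply $h$ by an even cutoff that equals $1$ on $I$ and is supported in $(-L',L')$. Expand the product as $\sum s_n(t)e^{ik_ny}$.

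By symmetry $s_n\in\mathfrak g$. The $s_n$ and all their derivatives decay faster than any power of $n$. By (10), equation (8) holds on $I$ with $w_n=g_0s_ng_0^{-1}$. Derivatives of the sources cost only powers of $k_n$, so all series converge.

If $L'\le L$ and $Q(\cdot,0)=0$, then (4) forces $Q_t(L',0)=-Q_t(-L',0)$. A general motion violates this. ∎

## 5. Multisoliton motions

In this section we prove that finitely many sources of constant length approximate every motion.

**Theorem 3.** *Every framed motion is a $C^\infty$-limit of multisoliton framed motions with the following property. If the number of solitons is $n$, then for any $2n+2$ distinct nonzero real frequencies the motion is a solution with these frequencies and with sources of constant length.*

In particular, for any infinite $\Lambda$, every smooth complex $q(x,t)$ and every smooth unit vector field $A(x,t)$ are limits of multisoliton solutions of (4) and (3) with frequencies in $\Lambda$. It suffices to prove convergence on $I\times[0,T]$ and then take a diagonal sequence.

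### 5.1 Straightening the end of the curve

We first change the motion outside $I$ so that, for some $L_1$ and some constant $r_*$,
$$\operatorname{supp}Q(\cdot,t)\subset(-L_1,L_1),\qquad g=1\ \text{ and }\ r=xe+r_*\quad\text{for }x\ge L_1 . \tag{11}$$
Cut $Q$ off outside a neighbourhood of $I$. Then $g=g_1(t)$ for large $x$.

Let $e_1,e_2,e$ be a positive orthonormal basis and let $\chi$ be a smooth step from $0$ to $1$. Appending a bump $Q=-\varphi(t)\chi'(x)e_i$ on the right multiplies $g_1$ on the right by $e^{\varphi(t)e_i}$. The map
$$(\varphi_1,\varphi_2,\varphi_3)\mapsto e^{\varphi_1e_1}e^{\varphi_2e_2}\,e^{\pi e_1/2}e^{\varphi_3e_2}e^{-\pi e_1/2}$$
is a chart at the identity of $SU(2)$. Every smooth path is a finite product of smooth paths in this chart, as one sees by subdividing a homotopy to the identity. So finitely many bumps make $g_1=1$.

Next append a bump that turns the tangent to a unit vector $m$, a straight piece of length $\ell(t)>0$, and the inverse bump. This keeps $g_1=1$ and changes $r-xe$ at the right end by $\ell(t)(m-e)$ plus a constant. For $m=e_1,-e_1,e_2$ the vectors $m-e$ form a basis. Each $\ell$ can be any smooth function plus a large constant, so three such pieces cancel the dependence on $t$. This gives (11).

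### 5.2 The Marchenko equation

We use the inverse scattering theorem for compactly supported potentials [24, Sec. IV]. Let $\Psi=(\Psi_1,\Psi_2)$ solve the first equation in (6) and equal $e^{\lambda xe}$ for $x\ge L_1$. Then
$$\Psi=Me^{\lambda xe},\qquad M=1+\int_0^\infty B(x,\sigma)e^{\lambda\sigma e}d\sigma,\qquad Q=-2B(x,0)_\perp, \tag{12}$$
and for $\sigma\ge0$
$$B(x,\sigma)+\Omega(2x+\sigma)+\int_0^\infty B(x,\tau)\Omega(2x+\tau+\sigma)\,d\tau=0,\qquad \Omega=\begin{pmatrix}0&-\bar F\\F&0\end{pmatrix}, \tag{13}$$
where
$$F(y)=\frac1{4\pi}\int_{\operatorname{Im}\lambda=\eta}\frac{b(\lambda)}{a(\lambda)}e^{i\lambda y/2}d\lambda .$$
Here $a\Psi_1+b\Psi_2$ is the solution equal to $(e^{-i\lambda x/2},0)^T$ for $x\le-L_1$. The line lies above all zeros of $a$, and no assumption on these zeros is needed.

Since $a\to1$ at infinity in the upper half-plane, uniformly in $t$, one $\eta$ serves for all $t$. On that line the $t$-derivatives of $1/a$ are bounded, and those of $b$ decay rapidly because $Q$ is smooth. Also $b=o(e^{L_1\operatorname{Im}\lambda})$. Hence $F(y,t)$ is smooth and vanishes for $y>2L_1$.

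By (11), formula (7) recovers our motion:
$$g=M^{-1}|_{\lambda=0},\qquad r=r_*+xe+M^{-1}M_\lambda|_{\lambda=0}. \tag{14}$$

Now consider any smooth $F$ for which the norms
$$\sup_{y\ge-2L,\ 0\le t\le T}e^y|\partial_y^i\partial_t^jF|,\qquad i,j\ge0, \tag{15}$$
are finite. For $x\in I$, the integral operator $H$ in (13) is skew-adjoint on $L^2(\mathbb R_+)$, so $\|(1+H)^{-1}\|\le1$. Its $(x,t)$-derivatives have kernels $O(e^{-\tau-\sigma})$.

Differentiating (13) shows that $B$ and its $(x,t)$-derivatives depend continuously on $F$ in $L^2$. Substituting back into (13) gives the same in the norm $\sup e^\sigma|\cdot|$. So convergence of $F$ in the norms (15) implies convergence of $Q$, $g$ and $r$, as given by (12) and (14), with all derivatives on $I\times[0,T]$.

### 5.3 Approximation of the kernel

In the variables $\xi=e^{-y}$ and $\zeta=e^t$, the function $F/\xi^2$ is smooth on $[0,e^{2L}]\times[1,e^T]$. Approximate it by polynomials together with its derivatives. Since $\partial_y=-\xi\partial_\xi$ and $\partial_t=\zeta\partial_\zeta$, this approximates $F$ in the norms (15) by finite sums
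$$\tilde F=\sum_{p=1}^nc_p\,e^{-\mu_py+\nu_pt},\qquad c_p\neq0,\quad\mu_p\ge2,\quad\nu_p\in\mathbb R . \tag{16}$$
A small increase of the $\mu_p$ changes these norms little, so we may take the $\mu_p$ distinct. Put $z_p=2i\mu_p$.

Take any distinct nonzero real $k_0,\dots,k_{2n+1}$. We claim that there are real $\gamma_j$ such that
$$\vartheta(\lambda)=\sum_j\frac{\gamma_j}{k_j-\lambda}\qquad\text{satisfies}\qquad\vartheta(z_p)=-i\nu_p,\quad\vartheta(\bar z_p)=i\nu_p,\quad\vartheta(0)=\vartheta'(0)=0 .$$
Indeed, $\vartheta\prod_j(k_j-\lambda)$ is an arbitrary polynomial of degree at most $2n+1$, and we impose $2n+2$ Hermite interpolation conditions on it. The solution is unique, and hence real.

### 5.4 The soliton solution

Solve (13) with the kernel (16). This is possible for all $x$ by skew-adjointness. Write $M=(M_1,M_2)$. The first column of (13) is
$$B_1(x,\sigma)=-\sum_pc_pe^{\nu_pt+iz_px}e^{iz_p\sigma/2}M_2(z_p),$$
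and the second is similar. Thus $M$ is rational:
$$M_1=\binom10+\sum_p\frac{2ic_pe^{\nu_pt+iz_px}}{\lambda-z_p}M_2(z_p),\qquad M_2=\binom01+\sum_p\frac{2i\bar c_pe^{\nu_pt-i\bar z_px}}{\lambda-\bar z_p}M_1(\bar z_p).$$
These are the equations of an $n$-soliton potential with eigenvalues $z_p$.

Put $\tilde\Psi=M\exp\big((\lambda x+\vartheta(\lambda)t)e\big)$. By the choice of $\vartheta$,
$$\operatorname{Res}_{z_p}\tilde\Psi_1=2ic_p\tilde\Psi_2(z_p),\qquad \operatorname{Res}_{\bar z_p}\tilde\Psi_2=2i\bar c_p\tilde\Psi_1(\bar z_p).$$
So near each of these poles, $\tilde\Psi$ is a holomorphic matrix multiplied on the right by a unipotent matrix independent of $x$ and $t$. It follows that $\det M$ is entire, hence equal to $1$. It also follows that $\tilde\Psi_x\tilde\Psi^{-1}$ and $\tilde\Psi_t\tilde\Psi^{-1}$ are regular at $z_p$ and $\bar z_p$.

At infinity $M=1-B(x,0)(\lambda e)^{-1}+O(\lambda^{-2})$. Liouville's theorem therefore gives
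$$\tilde\Psi_x\tilde\Psi^{-1}=\lambda e-2B(x,0)_\perp,\qquad \tilde\Psi_t\tilde\Psi^{-1}=\sum_j\frac{\gamma_j\,M(k_j)eM(k_j)^{-1}}{k_j-\lambda}.$$
Since $\Omega$ is $\mathbb H$-valued, so is $B$, and thus $M(\lambda)\in SU(2)$ for real $\lambda$. Hence (6) holds with $G_j\in\mathfrak g$ and $|G_j|=|\gamma_j|$.

Because $\vartheta(0)=\vartheta'(0)=0$, formula (7) for $\tilde\Psi$ coincides with (14). So (14) is a solution, and it does not depend on the chosen frequencies. By Sec. 5.2 it converges to the given motion on $I\times[0,T]$. This proves Theorem 3. ∎

## 6. The closure of a fixed equation

In this section we fix $N\ge0$, the frequencies $k_0,\dots,k_N$, and numbers $\rho_1,\dots,\rho_N\ge0$. Let $\mathcal S$ be the set of solutions with $|W_j|=\rho_j$ for $j\ge1$. Equation (1) is a special case.

**Theorem 4.**

*(a) Every framed motion is a $C^{1/2}$-limit of elements of $\mathcal S$ with the same initial data. These can be chosen with $|W_0|$ constant.*

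*(b) Let $1/2<\theta<1$. A motion $r$ is a $C^\theta$-limit of curves from $\mathcal S$ if and only if it satisfies (2) for almost every $t$, with sources that are bounded and measurable in $t$ and obey $|W_j|\le\rho_j$ for $j\ge1$.*

*(c) For $\theta>1/2$, and for the $C^\infty$ topology, the solutions of each of (2), (3), (4) are nowhere dense among all $r$, $A$, $Q$ respectively, even when the source lengths are arbitrary.*

### 6.1 Averaging

**Lemma 3.** *Let $P_i$ be finitely many maps of a Banach space to itself, Lipschitz on bounded sets, and let $y_t=\sum c_i(t)P_i(y)$ on $[0,T]$. Suppose that*
$$y^n_t=\sum c_i^n(t)P_i(y^n)+\varepsilon^n,\qquad y^n(0)=y(0),$$
*where $c_i^n\to c_i$ weak-$*$ in $L^\infty$, and $\varepsilon^n\to0$ uniformly while $y^n$ stays bounded. Then $y^n\to y$ in $C^\theta([0,T])$ for every $\theta<1$.*

*Proof.* The integrals $\int_0^t(c_i^n-c_i)P_i(y)\,d\tau$ tend to zero uniformly in $t$. Apply Gronwall's inequality up to the first time that $\|y^n-y\|=1$. For large $n$ there is no such time, and $y^n\to y$ uniformly. Since $y_t^n$ is bounded, interpolation gives the claim. ∎

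We also use the following fact. A measurable function with values in a closed ball of $\mathbb R^3$ is a weak-$*$ limit of smooth functions with values in the boundary sphere. To see this, approximate it by a step function, alternate rapidly between points of the sphere with the right average, and smooth the jumps along the sphere.

### 6.2 Commutators of the source flows

Write $\{X,X'\}=DX'\cdot X-DX\cdot X'$. For $a,b\in\mathfrak g$ we have on $\mathcal X$
$$\{Y_k^a,Y_l^b\}=\frac{kl}{k-l}\big(Y_k^{[a,b]}-Y_l^{[a,b]}\big). \tag{17}$$
To prove this, let $\delta S$ be the variation of $S_l^b$ along $Y_k^a$. It satisfies
$$\delta S_x=[le+Q,\delta S]+k^2\big[[e,S_k^a],S_l^b\big],\qquad \delta S(0)=kS_l^{[a,b]}(0).$$
The Jacobi identity shows that
$$\delta S=\frac{k^2[S_k^a,S_l^b]-kl\,S_l^{[a,b]}}{k-l}.$$
In the $Q$-component of the bracket, the two terms containing $[S_k^a,S_l^b]$ cancel, and what remains is (17). The other two components of both sides are $-kl[a,b]g_0$ and $0$.

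Differentiate (17) $n$ times in $l$ at $l=k$. This gives
$$\{Y_k^a,\partial_k^nY_k^b\}=\frac{k^2}{n+1}\partial_k^{n+1}Y_k^{[a,b]}+k\,\partial_k^nY_k^{[a,b]},$$
with the last term absent for $n=0$. Since $k_0\ne0$, the Lie algebra $\mathcal L$ generated by the fields $Y_{k_0}^w$ contains every $\partial_k^nY_k^w|_{k=k_0}$. By Lemma 2, its values are dense in each $T_u\mathcal X$.

### 6.3 Proof of (a)

Fix $L$, $s$ and the target $\hat u(t)$. Choose constant $w_j$ with $|w_j|=\rho_j$, and put $Y_*=\sum_{j\ge1}Y_{k_j}^{w_j}$.

*Step 1: tracking with commutators.* The field
$$V(t,u)=\big(\hat Q_t,\ g_0\hat g_0^{-1}\hat g_{0t},\ \hat r_{0t}\big)$$
is tangent to $\mathcal X$, bounded and Lipschitz there, and has $\hat u$ as an integral curve. Let $\delta>0$. By Sec. 6.2, each point of $[0,T]\times\mathcal X$ has a neighbourhood on which $\|Y_*+X-V\|<\delta$ for some $X\in\mathcal L$.

Glue these fields with a locally finite, locally Lipschitz partition of unity. The resulting field is within $\delta$ of $V$. Its integral curve from $\hat u(0)$ exists on $[0,T]$. By Gronwall's inequality it is within $C\delta$ of $\hat u$ in $C^1([0,T];E)$, where $C$ depends only on $\hat u$.

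The graph of this curve is compact, so it meets only finitely many supports. The curve therefore solves
$$u_t=Y_*(u)+\sum_ic_i(t)X_i(u), \tag{18}$$
with finitely many iterated brackets $X_i$ and continuous $c_i$. By continuous dependence we may take the $c_i$ smooth.

*Step 2: removing one commutator.* Let $u$ solve an equation (18) that contains a term $c(t)\{X,X'\}$. We show that this term can be replaced by a combination of $X$ and $X'$, with smooth coefficients, at an arbitrarily small cost in $C^{1/2}$.

Split the term into $m$ equal parts and remove them one at a time. Suppose that the current solution $v$ satisfies $\sup\|v-u\|<1$ and
$$v_t=R(t,v)+\frac cm\{X,X'\}(v),$$
where $R$ collects all other terms. Put
$$\beta=\frac{2c(t)\sin\nu t}{\sqrt{m\nu}},\qquad \kappa=\frac{1-\cos\nu t}{\sqrt{m\nu}},$$
and let $v^\nu$ solve
$$v_t^\nu=R(t,v^\nu)+\beta_tX(v^\nu)+\kappa_tX'(v^\nu),\qquad v^\nu(0)=\hat u(0).$$
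Write $v^\nu=z+d$ with $d=\beta X(v^\nu)+\kappa X'(v^\nu)$. While $v^\nu$ stays bounded,
$$z_t=R(t,z)-\big(\beta\,DX+\kappa\,DX'\big)\cdot\big(\beta_tX+\kappa_tX'\big)(z)+O(\nu^{-1/2}).$$
As $\nu\to\infty$, the bounded functions $\beta\beta_t$, $\beta\kappa_t$, $\kappa\beta_t$, $\kappa\kappa_t$ converge weak-$*$ to $0$, $c/m$, $-c/m$, $0$. The limit equation is that of $v$. So Lemma 3 gives $z\to v$ in $C^{1/2}$, and $v^\nu\to v$ uniformly.

Let $[\,\cdot\,]$ denote the $C^{1/2}$ seminorm. For large $\nu$,
$$\sup\|d\|\le C(m\nu)^{-1/2},\qquad \sup\|d_t\|\le C(\nu/m)^{1/2}.$$
Here $C$ depends only on $c$ and on bounds for $X,X'$ within distance $1$ of $u$. It does not depend on $m$ or on the stage. Since $[d]^2\le2\sup\|d\|\sup\|d_t\|$, we get $[d]\le2Cm^{-1/2}$.

The errors of successive stages do not add up. On time intervals shorter than $\nu^{-1/2}$, the Lipschitz function $v-u$ contributes $O(\nu^{-1/4})$ to the Hölder quotient. On longer intervals, $d$ contributes $O(\nu^{-1/4})$. Hence
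$$\limsup_{\nu\to\infty}\,[v^\nu-u]\le\max\big([v-u],\,2Cm^{-1/2}\big).$$
At each stage choose $\nu$ so large that this bound is exceeded by at most $m^{-2}$ and the new solution stays within distance less than $1$ of $u$. After $m$ stages the term is gone, and the seminorm of the total error is at most $2Cm^{-1/2}+m^{-1}$. The initial value is unchanged, so the full norm tends to zero as $m\to\infty$.

*Step 3: conclusion.* Step 2 replaces a bracket by two shorter ones. After finitely many applications only the fields $Y_{k_0}^w$ remain, and we have equation (8) with a smooth $w_0(t)$. By Sec. 6.1 we may replace $w_0$ by a smooth function of large constant length.

By Sec. 3 the solution extends to $\mathbb R\times[0,T]$ with the prescribed initial data. A diagonal sequence in $L$ and $s$ proves (a). ∎

### 6.4 Proof of (b)

We use Young's inequality [21]: for $\theta>1/2$,
$$\Big|\int_0^t\phi\,d\psi\Big|\le C\|\phi\|_{C^\theta}\|\psi\|_{C^\theta}. \tag{19}$$
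Let $R_j(r)w$ be the solution of $W_x=k_j[r_x,W]$ with $W(0)=w$. It depends smoothly on $r\in C^s(I)$. Since $r_t(0,t)=\sum w_j$, equation (2) is equivalent to
$$r(\cdot,t)-r(\cdot,0)=\int_0^tR_0(r)\,dr(0,\tau)+\sum_{j\ge1}\int_0^t(R_j-R_0)(r)\,w_j\,d\tau .$$
Suppose that curves $r^n$ from $\mathcal S$ converge to $r$ in $C^\theta$. Along a subsequence, $w_j^n\to w_j$ weak-$*$ for $j\ge1$, and $|w_j|\le\rho_j$. The first integral converges by (19), and the others by weak convergence. So $r$ satisfies (2) with $w_0=r_t(0,\cdot)-\sum_{j\ge1}w_j$.

Conversely, given such sources, approximate each $w_j$ weak-$*$ by smooth functions of constant length, equal to $\rho_j$ for $j\ge1$. Solve (2) with the same initial curve. Lemma 3, applied to $r_t=\sum R_j(r)w_j$, gives convergence in $C^\theta$. ∎

### 6.5 Proof of (c)

Let $y$ be the restriction of $r$, $A$ or $Q$ to $I$. Expand the sources at $x=0$ in a basis of $\mathfrak g$. The equation then takes the form
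$$y_t=\sum_{i=1}^{3N+3}c_i(t)P_i(y),$$
with real-analytic maps $P_i$. Let $d$ be the largest rank of the family $P_i(y)$ over all smooth states. This rank is unchanged by rigid motions, so it depends only on $Q$.

Take any framed motion $(Q,g_0,r_0)$. Choose $Q^*(x,t)$ so that the rank at $Q^*(\cdot,0)$ is $d$, attained, say, by $P_1,\dots,P_d$. As $Q_t^*(\cdot,0)$ varies, the initial velocity $y_t^*$ of $(Q^*,g_0,r_0)$ fills an infinite-dimensional affine space. We may therefore assume that it is independent of $P_1,\dots,P_d$.

There are then point evaluations $l_0,\dots,l_d$ of components such that
$$\Delta(y,v)=\det\big(l_iP_1(y),\dots,l_iP_d(y),\,l_iv\big)_{i=0}^d$$
is nonzero at $(y^*,y_t^*)|_{t=0}$.

By the maximality of $d$, every solution satisfies $\int_0^t\Delta(y,dy)=0$. By (19) this identity passes to $C^\theta$-limits. So $\Delta(y,y_t)=0$ on the closure of the solutions.

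Along the family $\big((1-\varepsilon)Q+\varepsilon Q^*,g_0,r_0\big)$, the number $\Delta(y,y_t)|_{t=0}$ is analytic in $\varepsilon$ and nonzero at $\varepsilon=1$. It is thus nonzero for all small $\varepsilon\neq0$. Hence every motion is a $C^\infty$-limit of motions outside the closure, which proves (c). ∎

Theorems 3 and 4 together give the two criteria stated in the Introduction.

## 7. Integrable surfaces induced by the equations

In this section we apply the results to surfaces. Near any point, a smooth immersed surface in $\mathbb R^3$ has a parametrization $r(x,t)$ with $|r_x|=1$, obtained by flowing a transversal arc along a unit tangent field. On a smaller rectangle this parametrization extends to a motion, by extending $Q$ in $x$. Theorems 2–4 now give the following.

**Corollary.** *Locally, every smooth immersed surface in $\mathbb R^3$ is*

1. *exactly a surface (2) with countably many sources;*
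2. *a $C^\infty$-limit of immersed multisoliton surfaces (2) with frequencies in any prescribed infinite set;*
3. *a $C^{1/2}$-limit of parametrized M-XXXI surfaces (1) with any fixed admissible $\alpha,\omega$, and also of Lund–Regge surfaces.*

The approximating surfaces in item 3 need not be immersed.

## 8. Conclusions

The equivalence of [9] between a CDESCS, a GHFE and a motion of curves holds for any number of sources. With countably many sources it covers every motion of a finite curve, and with finitely many its multisoliton solutions are dense.

For the original M-XXXI equation, the closure of the solutions consists of all motions when $\theta\le1/2$. When $1/2<\theta<1$, it consists of the motions that satisfy the same equation with $|W|=1$ relaxed to $|W|\le1$.

We have treated only the focusing, Euclidean case. The defocusing case remains open, as does an estimate of the number of sources needed for a given accuracy.
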